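\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ha}{\mathbb{H}}
\newcommand{\Ph}{\mathcal{P}_{\mathrm{hom}}}
\newcommand{\Pm}{\mathcal{P}_{\mathrm{man}}}
\newcommand{\Ps}{\mathcal{P}_{\mathrm{sm}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\KL}{KL}

\title{Optimal estimation on an unknown manifold\\ from a few linear measurements per sample}
\author{Claude}
\date{Autonomous unpublished manuscript}

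\begin{document}
\maketitle

\begin{abstract}
We determine the minimax rates for learning a distribution with unknown $d$-dimensional support in $\R^p$ when each of $n$ samples is seen only through $m$ Gaussian linear measurements. The rates are sharp jointly in $n$, $m$ and $p$, up to logarithmic factors. Without any smoothness, the Wasserstein rate is $(p/mn)^{1/\max(d,2d-m)}$ for $d\geq2$, so the sample complexity is linear in the ambient dimension even with one measurement per sample. A manifold of smoothness $k$ is estimated in Hausdorff distance at the rate $(p/mn)^{k/\alpha}$, where $\alpha$ equals $d$, $d+k-1$ or $2k-2+2d-m$ according as $m>d$, $m=d$ or $m<d$. We also obtain the rate for smooth densities. In fixed ambient dimension, the rates for fully observed data are attained with $d$ measurements for the distribution and $d+1$ for the manifold, and with no fewer.
\end{abstract}

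\tableofcontents

\section{Introduction}

\subsection{From identifiability to statistical rates}

In many sensing problems one needs a model of signals that are never observed in full. The training data are pairs $(A_i,A_iX_i)$, where $X_i\in\R^p$ is a signal and $A_i$ is a known matrix with $m\ll p$ rows. Generative models have been trained successfully on such data \citep{bora,daras}; see \citet{monograph} for a survey. The theory behind these methods is mostly about identifiability: it says when infinitely many observations determine the law of the signal or its support. \citet{tachella} proved such results for general low-dimensional signal sets and left open the number of samples needed.

We answer this question for independent Gaussian matrices. With matching upper and lower bounds, up to logarithms, we find the minimax rate for estimating:
\begin{itemize}
\item[(i)] an arbitrary distribution carried by an unknown set of dimension $d$, in Wasserstein distance,
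\item[(ii)] an unknown smooth $d$-dimensional manifold, in Hausdorff distance,
\item[(iii)] a smooth density on such a manifold, in Wasserstein distance.
\end{itemize}
All values $1\leq m\leq p$ are covered, and no constant depends on $m$ or $p$. This includes the range $m\leq d$, where a signal cannot in general be recovered from its own measurements even if the manifold is known.

Our estimators never reconstruct individual signals. They select a member of the model that agrees with the data on a family of localized test functions. The main work is to prove two deterministic inequalities, with constants free of $p$, that turn this agreement into Wasserstein and Hausdorff bounds. The results are information-theoretic: the estimators use the parameters of the model, and we make no claim of computational efficiency.

\subsection{Related works}

\subsubsection{Learning from incomplete measurements}

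Three lines of work are close to our problem.
\begin{itemize}
\item \citet{bora} show that random Gaussian projections determine the law of the signal. \citet{tachella} show that a set of box dimension $d$ is determined by its images under $G$ generic matrices when $m>d+p/G$. Neither statement gives a rate.

\item Sampling requirements are known for models with linear or algebraic structure, such as unions of subspaces and varieties \citep{pimentel,ongie}. For covariance estimation, \citet{azizyan} prove that compression reduces the effective sample size from $n$ to $nm^2/p^2$.

\item The case $m=1$ is the linear random coefficient model \citep{beranhall}, and the planar case is idealized emission tomography \citep{johnstone}. The classical nonparametric rates have the ambient dimension in the exponent. A density of smoothness $s$ is estimated at the rate $n^{-s/(2s+2p-1)}$ \citep{hoderlein}. Without smoothness, \citet{limyehan} obtain $n^{-1/(2p-1)}$ in sliced Wasserstein distance for $p\geq6$. See \citet{limzhang} for recent minimax results on random scalar observations, and \citet{terzioglu} for the stability of the underlying transform.
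\end{itemize}
The substitution of $2p-1$ for $p$ in these rates is the usual cost of inverting the Radon transform. We show that, for an unknown nonlinear support, this cost depends only on $d$ and $m$, while the ambient dimension enters through the effective sample size $mn/p$. We know of no earlier minimax rates for this setting.

\subsubsection{Minimax estimation from complete observations}

When the $X_i$ are observed, a manifold of smoothness $k$ is estimated at the rate $n^{-k/d}$ up to a logarithm \citep{genovese,kimzhou,aamari}. A density of smoothness $k-1$ on it is estimated in Wasserstein distance at the rate $n^{-k/(2k-2+d)}+n^{-1/2}$, again up to logarithms \citep{divol,tangyang}. Our theorem contains these rates as the case $m=p$.

We use a technique of \citet{steph24,steph25}: the estimator is kept inside the model, so that a bound on smooth test functions can be upgraded by a deterministic inequality between two members of the model. The inequalities in those papers have constants depending on $p$, so we prove different ones. Minimum distance estimation from projections goes back to \citet{beranmillar}. We also use the median of means \citep{lugosi}, the gluing of Taylor polynomials of \citet{whitney}, and energy computations of the kind found in the proofs of projection theorems \citep{mattila}.

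\section{Setting and main result}

We first fix the notation, then describe the three models and state their rates.

\subsection{Hölder spaces, distances and notations}

The Euclidean norm is written $|\cdot|$. Closed balls of $\R^p$ and $\R^d$ are written $B(x,r)$ and $B^d(x,r)$. For $\eta>0$, a map belongs to $\mathcal H^\eta_K$ if its differentials of order at most $\lceil\eta\rceil-1$ are bounded by $K$, and the last one is $(\eta-\lceil\eta\rceil+1)$-Hölder with constant $K$. Differentials are measured in operator norm.

We write $\mu(f)=\int f\,d\mu$. The Wasserstein distance $W_1(\mu,\nu)$ is the supremum of $(\mu-\nu)(f)$ over $1$-Lipschitz functions, and $\Ha$ is the Hausdorff distance. For a function $F$ on $\R^p$, set $F_{z,h}(x)=F((x-z)/h)$.

We fix an integer $d\geq1$, a real number $k\geq2$, and $K\geq K_0(d,k)$ large enough. The positive constants $c,C,\dots$ depend only on $d,k,K$ and on any parameter shown as an index. \emph{They never depend on $n$, $m$ or $p$.}

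\subsection{Assumptions}

\begin{definition}[Dimension condition]
A closed set $S\subset B(0,1)$ is $(d,K)$-homogeneous if, for all $0<r\leq r'$, any $r$-separated subset of $S$ contained in a ball of radius $r'$ has at most $K(r'/r)^d$ points.
\end{definition}

This is a bound on the Assouad dimension. It allows corners, self-intersections and fractal sets.

\begin{definition}[Manifold condition]\label{def:man}
A compact $d$-dimensional submanifold $\M\subset B(0,1)$ without boundary satisfies the manifold condition if the following holds at each $x\in\M$, with $T=T_x\M$. There is $\psi_x\in\mathcal H^k_K(T,T^\perp)$ with $\psi_x(0)=0$ and $\nabla\psi_x(0)=0$ such that $\M$ coincides in $B(x,1/K)$ with the graph $\{x+u+\psi_x(u):u\in T\}$.
\end{definition}

We consider three classes of probability measures on $\R^p$.
\begin{itemize}
\item $\Ph$ consists of all measures with $(d,K)$-homogeneous support.
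\item $\Pm$ consists of the measures with a density $f\in[1/K,K]$ with respect to the volume measure of some $\M$ satisfying the manifold condition.
\item $\Ps\subset\Pm$ consists of those for which $u\mapsto f(x+u+\psi_x(u))$ is in $\mathcal H^{k-1}_K$ on $\{|u|\leq1/(2K)\}$ for all $x\in\M$.
\end{itemize}
Every $\mu\in\Pm$ with support $\M$ satisfies
\begin{equation}\label{eq:mass}
\mu(B(x,r))\leq Cr^d\quad(x\in\R^p,\ r>0),\qquad \mu(B(x,r))\geq cr^d\quad(x\in\M,\ r\leq1).
\end{equation}
In particular $\M$ is $(d,K')$-homogeneous for a constant $K'$, which we take larger than $2K$.

\begin{assumption}[Observation model]\label{ass}
We have $p>d$, $1\leq m\leq p$, $n\geq3$ and $mn\geq p$. The data are $(A_i,A_iX_i)_{i\leq n}$. The $X_i$ have law $\mu$, the $A_i\in\R^{m\times p}$ have iid standard Gaussian entries, and all these variables are independent.
\end{assumption}

Equivalently, each $X_i$ is observed through its orthogonal projection on a known, uniformly random $m$-plane.

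\subsection{Main result}

For $s\geq1$, define
\[
\alpha_s=\begin{cases} d&\text{if } m>d,\\ d+s-1&\text{if } m=d,\\ 2s-2+2d-m&\text{if } m<d.\end{cases}
\]
In particular $\alpha_1=\max(d,2d-m)$. We write $\approx$ for equality up to a factor $C\log(mn)^C$.

\begin{theorem}[Summary of Theorems \ref{th:upper} and \ref{th:lower}]\label{th:main}
Under Assumption \ref{ass}, with infima over all estimators,
\begin{align}
\inf_{\hat\mu}\sup_{\mu\in\Ph}\E\,W_1(\hat\mu,\mu)&\approx\Big(\frac p{mn}\Big)^{1/\alpha_1}\qquad(d\geq2),\label{eq:r1}\\
\inf_{\hat\M}\sup_{\mu\in\Pm}\E\,\Ha(\hat\M,\supp\mu)&\approx\Big(\frac p{mn}\Big)^{k/\alpha_k},\label{eq:r2}\\
\inf_{\hat\mu}\sup_{\mu\in\Ps}\E\,W_1(\hat\mu,\mu)&\approx\Big(\frac p{mn}\Big)^{k/\alpha_k}+n^{-\frac k{2k-2+d}}+n^{-1/2}.\label{eq:r3}
\end{align}
\end{theorem}

By \eqref{eq:r1}, accuracy $\epsilon$ requires about $(p/m)\,\epsilon^{-\max(d,2d-m)}$ samples. For fixed $p$, \eqref{eq:r2} equals the rate for complete observations exactly when $m\geq d+1$, and \eqref{eq:r3} does so exactly when $m\geq d$.

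The case $m=d$ in \eqref{eq:r2} is a separate regime, whose exponent is given by neither neighboring formula. Here the information comes from the rare matrices that are almost singular on a tangent space. For example, a curve is located to precision $p/n$ from one scalar measurement per sample, and more smoothness does not improve this.

\section{Construction of the estimator}\label{sec:constr}

Section \ref{sec:tests} introduces the test functions, Section \ref{sec:est} defines the basic estimator, and Section \ref{sec:refined} refines it for smooth densities. In this section and in Section \ref{sec:det} we assume $m\leq3d+1$. Larger values of $m$ are reduced to this case in Section \ref{sec:pfupper}.

\subsection{Functions that can be estimated from projections}\label{sec:tests}

A \emph{test} is a function $g(A,y)$ of one observation. With $A$ Gaussian, set
\[
\bar g(x)=\E\,g(A,Ax),\qquad V_\mu(g)=\int\E\,g(A,Ax)^2\,d\mu(x).
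\]
Then $g(A_i,A_iX_i)$ has mean $\mu(\bar g)$ and variance at most $V_\mu(g)$.

Let $w(x)=(1+|x|^2)^{-1}$. An \emph{elementary function} of order $j\in\mathbb N$ is a function
\[
R(x)=\langle v_1,x\rangle\cdots\langle v_i,x\rangle\,w(x)^{m/2+j},\qquad 0\leq i\leq j,
\]
where $v_1,\dots,v_i$ are unit vectors, called its directions.

\begin{lemma}\label{lem:elem}
For each elementary function $R$ of order $j$ there is a test $g_R$ with $\bar g_R=R$ and $\E\,g_R(A,Ax)^2\leq C_j\,w(x)^{m/2}$. For $R=w^{m/2+1}$ one can take $g_\circ(y)=(1-|y|^2/m)e^{-|y|^2/2}$.
\end{lemma}

Lemma \ref{lem:elem} is proved in Section \ref{sec:tech}. It provides two kinds of tests.

\paragraph{Point tests.} The test $g(A,y)=g_R(A,(y-Az)/h)$ satisfies
\[
\bar g=R_{z,h},\qquad V_\mu(g)\leq C_j\,U_\mu(z,h),\qquad\text{where } U_\mu(z,h):=\mu\big(w_{z,h}^{m/2}\big).
\]

\paragraph{Tube tests.} Given a polynomial map $\gamma:\R^d\to\R^p$ of degree less than $k$ and two scales $t,h$, let
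\begin{equation}\label{eq:tube}
g(A,y)=\int_{B^d(0,h)}g_\circ\Big(\frac{y-A\gamma(u)}t\Big)du,\qquad\text{so that}\qquad
\bar g(x)=\int_{B^d(0,h)}w\Big(\frac{x-\gamma(u)}t\Big)^{m/2+1}du.
\end{equation}
This test detects mass within distance $t$ of a patch of radius $h$.

\subsection{Selection inside the model}\label{sec:est}

Let $\mathcal G$ be a finite family of tests and $\Lambda=\log|\mathcal G|+k\log n$. Split the sample into $\lceil8\Lambda\rceil$ blocks of equal size, discarding the remainder. Let $\operatorname{med}(g)$ be a median of the block averages of $g$. A probability measure $\nu$ is \emph{$\mathcal G$-compatible} if
\[
|\nu(\bar g)-\operatorname{med}(g)|\leq9\sqrt{\Lambda V_\nu(g)/n}\qquad\text{for all } g\in\mathcal G.
\]
If $9\Lambda>n$, every measure is declared compatible.

\begin{lemma}\label{lem:mom}
With probability at least $1-n^{-k}$, the true law $\mu$ is $\mathcal G$-compatible. In that case every compatible $\nu$ satisfies
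\begin{equation}\label{eq:agree}
|(\mu-\nu)(\bar g)|^2\leq\epsilon^2\big(V_\mu(g)+V_\nu(g)\big)\qquad\text{for all } g\in\mathcal G,
\end{equation}
with $\epsilon^2=162\Lambda/n$.
\end{lemma}

The proof is in Section \ref{sec:tech}. Let $L\geq\lceil k\rceil+d$ be the constant of Proposition \ref{prop:W} below. The family $\mathcal G_0$ consists of the point tests of order at most $L$ and the tube tests, with the following parameters.
\begin{itemize}
\item The scales $t,h$ are powers of $2$ in $[n^{-k-1},1]$.
\item The centers, the directions and the coefficients of $\gamma$ range over minimal nets of mesh $n^{-(m+1)(k+1)-1}$ of $B(0,1)$, of the unit sphere and of $B(0,n)$ respectively.
\end{itemize}
Each test involves a bounded number of vectors of $\R^p$, so
\begin{equation}\label{eq:card}
\log|\mathcal G_0|\leq Cp\log n.
\end{equation}
The \emph{basic estimator} $\hat\mu$ is any measurable choice of a $\mathcal G_0$-compatible member of the model, $\Ph$ or $\Pm$. We put $\hat\M=\supp\hat\mu$. Here and below, a fixed member of the model is returned if no candidate exists.

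\subsection{Refinement on the estimated manifold}\label{sec:refined}

Given a homogeneous set $S$, let $h_j=2^{-j}$ and let $Z_j$ be a maximal $h_j$-separated subset of $S$. A nonempty set $\mathcal V$ of unit vectors is \emph{$J$-admissible} if it contains $(z-z')/|z-z'|$ for all distinct $z,z'\in Z_0\cup\dots\cup Z_J$.

For the model $\Ps$, the first half of the sample is used to compute a manifold $\hat\M$. Section \ref{sec:pfupper} gives a deterministic $\delta_n\geq n^{-k}$ that bounds its error with high probability. We may assume $\delta_n\leq1$, since otherwise any estimator attains the claimed bound.

Take $S=\hat\M$ and $h_J\in[\delta_n,2\delta_n)$. Let $\mathcal V$ consist of the normalized differences above and of an orthonormal basis of $T_zS$ for each $z\in Z_0\cup\dots\cup Z_J$. Let $\mathcal G_1$ be the family of point tests of order at most $L$ with directions in $\mathcal V$, scale $h_j$ and center in $Z_j$, for $j\leq J$. The \emph{refined estimator} is any $\nu\in\Ps$ with $\Ha(\supp\nu,\hat\M)\leq\delta_n$ that is $\mathcal G_1$-compatible on the second half of the sample. The gain is that $\log|\mathcal G_1|\leq C\log n$, with no factor $p$.

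\section{Proof of the minimax optimality}

Section \ref{sec:det} states the two deterministic inequalities. Section \ref{sec:stat} gives the resulting upper bounds and the matching lower bounds.

\subsection{Stability inequalities}\label{sec:det}

\subsubsection{Wasserstein distance}

\begin{proposition}\label{prop:W}
There is a constant $L$ with the following property. Let $S$ be $(d,K')$-homogeneous and let $\mathcal V$ be $J$-admissible. Let $\mu,\nu$ be probability measures on $B(0,1)$ supported within distance $h_J$ of $S$. Suppose that
\begin{equation}\label{eq:H}
|(\mu-\nu)(R_{z,h_j})|^2\leq\epsilon^2\,(U_\mu+U_\nu)(z,h_j)
\end{equation}
for all $j\leq J$, all $z\in Z_j$, and all elementary $R$ of order at most $L$ with directions in $\mathcal V$.
\begin{itemize}
\item[(a)] We have $W_1(\mu,\nu)\leq C(J+1)^2\big(h_J+\epsilon h_J^{1-\alpha_1/2}+\epsilon\big)$.
\item[(b)] Suppose in addition that $S$ satisfies the manifold condition, that $\mathcal V$ contains an orthonormal basis of $T_zS$ at each net point, and that $\mu,\nu\in\Ps$ have supports within Hausdorff distance $h_J$ of $S$. Then
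\[
W_1(\mu,\nu)\leq C(J+1)^2\big(h_J+\epsilon^{2k/(2k-2+\alpha_1)}+\epsilon\big).
\]
\end{itemize}
\end{proposition}

We prove this in Section \ref{sec:pfW}. The difficulty is that elementary functions of bounded order approximate a compactly supported bump only to a fixed accuracy. We expand the error in bumps at the same and finer scales, and show that the resulting recursion is a contraction.

\subsubsection{Hausdorff distance}

\begin{proposition}\label{prop:H}
Let $\M,\M'$ satisfy the manifold condition and carry probability measures $\mu,\mu'$. Suppose that the pair $(\mu,\mu')$ satisfies \eqref{eq:agree} for $\mathcal G_0$, with $\epsilon^2\geq1/n$.
\begin{itemize}
\item[(a)] If both measures satisfy \eqref{eq:mass}, then $\Ha(\M,\M')\leq C(\epsilon\log n)^{2k/\alpha_k}$.
\item[(b)] If $m=3d+1$ and both satisfy \eqref{eq:mass} only for radii $r\geq\varrho$, then $\Ha(\M,\M')\leq C(\epsilon\log n)^{2k/d}+C\varrho^k$.
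\end{itemize}
\end{proposition}

The proof, in Section \ref{sec:pfH}, uses a point test when $m<d$ and a tube test when $m\geq d$. The variance of a tube test is an integral over triples of points, weighted by a negative power of the area of their triangle. Its growth at $m=d$ produces the middle regime. Part (b) is needed only for the dependence on large $m$.

\subsection{Statistical bounds}\label{sec:stat}

\begin{theorem}\label{th:upper}
Under Assumption \ref{ass}, there are estimators whose risks are at most $C\log(mn)^C$ times the right-hand sides of \eqref{eq:r1}, \eqref{eq:r2} and \eqref{eq:r3}.
\end{theorem}

Section \ref{sec:pfupper} contains the proof. For $m\leq3d+1$ the estimators are those of Section \ref{sec:constr}. For larger $m$ we cut each matrix into blocks of rows and resample, which simulates about $mn$ observations from the empirical measure of the $X_i$.

\begin{theorem}\label{th:lower}
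Under Assumption \ref{ass}, the three minimax risks are at least $c\log(n)^{-C}$ times the right-hand sides of \eqref{eq:r1}, \eqref{eq:r2} and \eqref{eq:r3}.
\end{theorem}

This is proved in Section \ref{sec:pflower}, by moving small patches of a flat disc in unknown normal directions. Some observations can reveal linear functionals of these directions exactly, so a divergence bound alone does not suffice. We count those observations, and bound the divergence only for the others.

\appendix

\section{Proofs of the stability inequalities}

\subsection{Technical lemmas}\label{sec:tech}

\begin{proof}[Proof of Lemma \ref{lem:elem}]
We show by induction on the number $i$ of directions that one can take
\[
g_R(A,y)=P(Av_1,\dots,Av_i,y)\,e^{-|y|^2/2},
\]
where $P$ is a polynomial with degree and coefficients bounded by $C_j$. For $a>0$ we have
\[
\E\big[a^{-m/2}e^{-|Ax|^2/(2a)}\big]=(a+|x|^2)^{-m/2}.
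\]
Differentiating $j$ times at $a=1$ settles the case $i=0$ and gives $g_\circ$.

For $i\geq1$, let $R'=w^{m/2+j-1}\prod_{l<i}\langle v_l,\cdot\rangle$. Then $\partial_{v_i}R'+(m+2j-2)R$ is a combination of $i-1$ elementary functions with $i-2$ directions and order $j-1$, with coefficients in $[-1,1]$. Moreover $\partial_{v_i}R'(x)=\E\langle Av_i,\nabla_yg_{R'}(A,Ax)\rangle$. This completes the induction.

Finally $g_R(A,y)^2\leq F(A)e^{-|y|^2/2}$ with $F(A)=C_j(1+\sum_l|Av_l|)^{C_j}$. We have $\E[F(A)e^{-|Ax|^2/2}]=w(x)^{m/2}\,\E F(\tilde A)$, where the rows of $\tilde A$ are independent centered Gaussians with covariance $(I+xx^\top)^{-1}\preceq I$. Hence $\E F(\tilde A)\leq C_j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mom}]
If $9\Lambda>n$, then \eqref{eq:agree} follows from $|\nu(\bar g)|^2\leq V_\nu(g)$. Otherwise each block has at least $n/(18\Lambda)$ elements. By Chebyshev's inequality, its average is within $9\sqrt{\Lambda V_\mu(g)/n}$ of $\mu(\bar g)$ with probability at least $3/4$. By Hoeffding's inequality, the median fails to be this close with probability at most $e^{-\Lambda}$. A union bound and the triangle inequality conclude.
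\end{proof}

The next lemma removes the discretization in $\mathcal G_0$.

\begin{lemma}\label{lem:disc}
Suppose that two probability measures on $B(0,1)$ satisfy \eqref{eq:agree} for $\mathcal G_0$, with $\epsilon^2\geq1/n$. Then they satisfy \eqref{eq:H}, with $C\epsilon$ in place of $\epsilon$, for all $z\in B(0,1)$, all $h_j\geq n^{-k-1}$ and all elementary $R$ of order at most $L$.
\end{lemma}

\begin{proof}
Move $z$ and the directions to the nearest points of the nets. In supremum norm, $R_{z,h_j}$ changes by at most $Cn^{-(m+1)(k+1)-1}/h_j\leq Ch_j^m/n$. The quantity $U_\mu(z,h_j)$ changes by a bounded factor and is at least $ch_j^m$. Now apply the variance bound for point tests.
\end{proof}

We also need to write two nearby manifolds in a common chart.

\begin{lemma}\label{lem:chart}
There are constants $c_\star,r_\star>0$ such that the following holds. Let $\M,\M'$ satisfy the manifold condition with $\Ha(\M,\M')\leq\delta\leq c_\star$, $\delta>0$. Let $x\in\M$ and $T=T_x\M$. There is a map $\psi'\in\mathcal H^k_C(T\cap B(0,2r_\star),T^\perp)$ whose graph $\{x+u+\psi'(u)\}$ lies in $\M'$ and contains $\M'\cap B(x,r_\star)$. It satisfies
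\[
|\psi'(u)-\psi_x(u)|\leq2\dist(x+u+\psi'(u),\M)\leq2\delta.
\]
\end{lemma}

\begin{proof}
Pick $x'\in\M'$ within $\delta$ of $x$, with tangent space $T'$ and chart $\psi_{x'}$. Let $\pi$ be the orthogonal projection on $T$. For $u'\in T'$ with $|u'|=\sqrt\delta$, the point $x'+u'+\psi_{x'}(u')$ is within $\delta$ of $\M\cap B(x,C\sqrt\delta)$, hence within $C\delta$ of $x+T$. Since $|\psi_{x'}(u')|\leq K\delta$, the angle between $T$ and $T'$ is at most $C\sqrt\delta$.

Therefore, for small $r_\star$ and $c_\star$, the differential of $u'\mapsto\pi(x'-x+u'+\psi_{x'}(u'))$ stays within $1/4$ of a fixed isometry on $\{|u'|\leq4r_\star\}$. This map between $d$-dimensional spaces is injective, its image contains $T\cap B(0,2r_\star)$, and its inverse is in $\mathcal H^k_C$. Composing with the inverse gives $\psi'$.

A nearest point of $\M$ to $x+u+\psi'(u)$ lies in a part of the graph of $\psi_x$ where $\psi_x$ is $\frac12$-Lipschitz. This gives the last inequality.
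\end{proof}

\subsection{Proof of Proposition \ref{prop:W}}\label{sec:pfW}

Write $\sigma=\mu-\nu$.

\paragraph{Partitions of unity and atoms.}
Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,4]$ and to $0$ on $[9,\infty)$. Order each $Z_j$ and set
\[
\chi_{j,z}(x)=\chi(|x-z|^2/h_j^2),\qquad \phi_{j,z}=\chi_{j,z}\prod_{z'<z,\ |z'-z|\leq6h_j}(1-\chi_{j,z'}).
\]
By homogeneity, $\phi_{j,z}$ has at most $q_0\leq C$ factors. We have $\sum_z\phi_{j,z}=1-\prod_z(1-\chi_{j,z})$, which equals $1$ on the supports of $\mu$ and $\nu$ for $j\leq J$.

Let $q=2q_0+d+1$ and $\Omega=\{(s,\ell)\in\R\times\R^q:\max_i\ell_i^2\leq s\}$. An \emph{atom} is a function
\[
a(x)=\Phi\big(|x|^2,\langle v_1,x\rangle,\dots,\langle v_q,x\rangle\big),\qquad v_1,\dots,v_q\in\mathcal V,
\]
where $\|\Phi\|_{C^{d+2}(\Omega)}\leq1$ and $\Phi$ vanishes for $s\geq9$. We call $a_{z,h}$ an atom at $(z,h)$. Define
\[
b(j,z)=\sup_a|\sigma(a_{z,h_j})|,\qquad b_j=\sum_{z\in Z_j}b(j,z),\qquad e_j=\sum_{z\in Z_j}\sup_R|\sigma(R_{z,h_j})|,
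\]
where $R$ is as in \eqref{eq:H}. The first four steps prove that
\begin{equation}\label{eq:bj}
b_j\leq Cu_j\quad(j\leq J),\qquad\text{where } u_j:=\epsilon\sqrt{J+1}\,h_j^{-\alpha_1/2}+h_J/h_j.
\end{equation}

\paragraph{Step 1: elementary functions.}
We have $|Z_j|\leq Ch_j^{-d}$. Summing over dyadic annuli gives, for $x\in B(0,1)$,
\begin{equation}\label{eq:sums}
\sum_{z\in Z_j}w_{z,h_j}(x)^{m/2}\leq C(J+1)h_j^{d-\alpha_1},\qquad \sum_{z\in Z_j}w_{z,h_j}(x)^{m/2+d}\leq C.
\end{equation}
By \eqref{eq:H}, the first of these bounds and the Cauchy--Schwarz inequality, $e_j\leq Cu_j$.

\paragraph{Step 2: approximation of an atom.}
Let $a$ be an atom and $\Theta(y)=w(y)(1,\langle v_1,y\rangle,\dots,\langle v_q,y\rangle)$. The map $\Theta$ is $C$-Lipschitz and takes values in the convex body
\[
\Omega'=\{(t,\xi)\in[0,1]\times\R^q:\max_i\xi_i^2\leq t(1-t)\}.
\]
We have $a=w^{m/2+d}\,\Psi_0\circ\Theta$, where $\Psi_0(t,\xi)=t^{-m/2-d}\Phi(1/t-1,\xi/t)$ vanishes for $t\leq1/10$. The possible functions $\Psi_0$ form a bounded subset of $C^{d+2}(\Omega')$. This subset is relatively compact in $C^{d+1}(\Omega')$, where polynomials are dense.

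Hence, for each $\theta>0$, finitely many polynomials approximate all the $\Psi_0$ to within $\theta$ in $C^{d+1}(\Omega')$. They do not depend on $p$ or on the directions. The product of $w^{m/2+d}$ with a monomial in $\Theta$ is elementary. We can thus write $a=\tilde a+E$, where $\tilde a$ is a combination of elementary functions with directions in $\mathcal V$ and order at most $L_\theta$, whose coefficients have absolute sum at most $C_\theta$, and
\[
E=w^{m/2+d}\,\Psi\circ\Theta,\qquad\|\Psi\|_{C^{d+1}(\Omega')}\leq\theta.
\]

\paragraph{Step 3: expansion of the error in atoms.}
In this step the constants do not depend on $\theta$. Fix $j\leq J$ and $z\in Z_j$, and write $y=(x-z)/h_j$. For $j\leq l\leq J$ and $z'\in Z_l$, put $y'=(z'-z)/h_j$ and $\tau=h_l/h_j$, and define
\[
T_{z'}(x)=w(y)^{m/2+d}\sum_{|\beta|\leq d}\frac{\partial^\beta\Psi(\Theta(y'))}{\beta!}\big(\Theta(y)-\Theta(y')\big)^\beta,\qquad E_l=\sum_{z'\in Z_l}\phi_{l,z'}T_{z'}.
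\]
On the support of $\sigma$, Taylor's formula in $\Omega'$ gives
\begin{equation}\label{eq:rest}
|E_{z,h_j}-E_J|\leq C\theta\,2^{-(d+1)(J-j)}\,w_{z,h_j}^{m/2+d}.
\end{equation}
On the same set, for $l>j$,
\[
E_l-E_{l-1}=\sum_{z'\in Z_l}\sum_{z''\in Z_{l-1}}\phi_{l,z'}\phi_{l-1,z''}\,(T_{z'}-T_{z''}).
\]
For each $z'$, only the boundedly many $z''$ with $|z'-z''|\leq9h_l$ contribute. Expand the difference of the two Taylor polynomials at $\Theta(y')$. Its coefficient of index $\beta$ is at most $C\theta\tau^{d+1-|\beta|}$. So each term of the double sum is a combination, with coefficients at most $C\theta\tau^{d+1}w(y')^{m/2+d}$, of the functions
\begin{equation}\label{eq:piece}
\phi_{l,z'}\,\phi_{l-1,z''}\Big(\frac{w(y)}{w(y')}\Big)^{m/2+d}\Big(\frac{\Theta(y)-\Theta(y')}\tau\Big)^\beta,\qquad|\beta|\leq d.
\end{equation}
The terms of $E_j$ have the same form, with $\tau=1$ and without the factor $\phi_{l-1,z''}$.

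We claim that \eqref{eq:piece} is a bounded multiple of an atom at $(z',h_l)$. Let $\tilde x=(x-z')/h_l$, $s=|\tilde x|^2$, $\ell_i=\langle v_i,\tilde x\rangle$ and $\ell_0=\langle y'/|y'|,\tilde x\rangle$, omitting $\ell_0$ if $y'=0$. Then
\[
1+|y|^2=1+|y'|^2+2\tau|y'|\ell_0+\tau^2s,\qquad\langle v_i,y\rangle=\langle v_i,y'\rangle+\tau\ell_i.
\]
On $\{\max_i\ell_i^2\leq s\leq9\}$, the first expression is comparable to $1+|y'|^2$, and its gradient in $(s,\ell)$ is at most $C\tau(1+|y'|)$. Consequently $w(y)/w(y')$ is bounded below, and both it and $(\Theta(y)-\Theta(y'))/\tau$ have bounded $C^{d+2}$ norms in $(s,\ell)$. Similarly, each factor of $\phi_{l,z'}\phi_{l-1,z''}$ is a function with bounded derivatives of $s$ and of one linear form, whose direction joins $z'$ to a net point. The factor $\chi(s)$ vanishes for $s\geq9$.

Since $|\beta|\leq d$, at most $d$ of the $v_i$ occur in \eqref{eq:piece}. The total number of directions is thus at most $2q_0+1+d=q$, and all of them are in $\mathcal V$. This proves the claim. It follows that
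\[
|\sigma(E_J)|\leq C\theta\sum_{l=j}^J2^{-(d+1)(l-j)}\sum_{z'\in Z_l}w_{z,h_j}(z')^{m/2+d}\,b(l,z').
\]

\paragraph{Step 4: contraction.}
Add \eqref{eq:rest}, take the supremum over $a$, and sum over $z\in Z_j$ using the second bound in \eqref{eq:sums}. If $L\geq L_\theta$, we obtain
\[
b_j\leq C_\theta e_j+C_1\theta\Big(\sum_{l=j}^J2^{-(d+1)(l-j)}b_l+2^{-(d+1)(J-j)}\Big),
\]
where $C_1$ does not depend on $\theta$. Since $\alpha_1\leq2d$, we have $u_l\leq2^{d(l-j)}u_j$. By Step 1, the finite number $\Gamma=\max_{j\leq J}b_j/u_j$ therefore satisfies $\Gamma\leq CC_\theta+C_1\theta(2\Gamma+1)$. We choose $\theta=1/(4C_1)$ and $L=\max(L_\theta,\lceil k\rceil+d)$. This proves \eqref{eq:bj}. In particular, for $I\leq J$,
\begin{equation}\label{eq:total}
\sum_{j\leq I}h_jb_j\leq C(J+1)^2\big(h_J+\epsilon h_I^{1-\alpha_1/2}+\epsilon\big).
\end{equation}

\paragraph{Step 5: proof of (a).}
Let $f$ be $1$-Lipschitz with $f(0)=0$, and let $f_j=\sum_{z\in Z_j}f(z)\phi_{j,z}$. On the support of $\sigma$ we have $|f-f_J|\leq3h_J$ and
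\[
f_j-f_{j-1}=\sum_{z\in Z_j}\sum_{z'\in Z_{j-1}}(f(z)-f(z'))\,\phi_{j,z}\phi_{j-1,z'}.
\]
For each $z$ there are boundedly many nonzero terms, and each is $Ch_j$ times an atom at $(z,h_j)$. Also $|\sigma(f_0)|\leq Cb_0$. Hence $|\sigma(f)|\leq6h_J+C\sum_{j\leq J}h_jb_j$, and \eqref{eq:total} gives (a).

\paragraph{Step 6: proof of (b).}
Fix a constant $j_0$ with $3h_{j_0}\leq\min(r_\star,c_\star)$, and let $h_*=\epsilon^{2/(2k-2+\alpha_1)}$. We may assume that $h_J$ and $h_*$ are at most $h_{j_0}$, as the bound is trivial otherwise. Let $I\in[j_0,J]$ be the largest index with $h_I\geq h_*$. Since $|Z_{j_0}|\leq C$, it suffices to bound $\sigma(f\phi)$ for $\phi=\phi_{j_0,z}$ and $f$ as in Step 5.

Let $\pi$ be the orthogonal projection on $T_zS\simeq\R^d$, and let $F(u)=f(z+u+\psi_z(u))$, a $C$-Lipschitz function. By Lemma \ref{lem:chart}, the supports of $\mu$ and $\nu$ are $\mathcal H^k_C$ graphs over $T_zS$ near $z$, within $2h_J$ of the graph of $\psi_z$. Therefore
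\[
\sigma(f\phi)=\int F\rho\,du+O(h_J),
\]
where $\rho$ is the density of the image of $\phi\sigma$ under $x\mapsto\pi(x-z)$. By the area formula, $\rho$ is in $\mathcal H^{k-1}_C(\R^d)$ and is supported in $B^d(0,1)$.

Let $G_j$ be convolution at scale $h_j$ with a fixed smooth, even, compactly supported kernel of integral $1$ whose moments of orders $1,\dots,\lceil k\rceil$ vanish. Put $F_j=2G_jF-G_j^2F$. Then
\[
\Big|\int(F-F_I)\rho\Big|=\Big|\int(F-G_IF)(\rho-G_I\rho)\Big|\leq Ch_I\cdot h_I^{k-1}.
\]
The derivatives of order $i$ of $F_j-F_{j-1}$ are $O(h_j^{1-i})$. So for $j_0<j\leq I$ and $z'\in Z_j$, the function $(F_j-F_{j-1})(\pi(x-z))\,\phi\,\phi_{j,z'}$ is $Ch_j$ times an atom at $(z',h_j)$, with at most $d+2q_0$ directions. Likewise $F_{j_0}(\pi(x-z))\,\phi$ is $C$ times an atom at $(z,h_{j_0})$. We conclude that
\[
|\sigma(f\phi)|\leq C\Big(h_J+h_I^k+\sum_{j\leq I}h_jb_j\Big).
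\]
By the choice of $I$, we have $h_I^k\leq h_J+(2h_*)^k$ and $\epsilon h_I^{1-\alpha_1/2}\leq h_*^k+\epsilon$. Now \eqref{eq:total} gives (b). \qed

\subsection{Proof of Proposition \ref{prop:H}}\label{sec:pfH}

Let $\delta=\Ha(\M,\M')$. We may assume that $\delta\geq n^{-k}$, that $n$ exceeds a large constant and that $\varrho$ is below a small constant, since the bounds are trivial otherwise. By symmetry, assume that some $x'\in\M'$ has $\dist(x',\M)=\delta$. We allow ourselves to decrease the constant $c_\star$ of Lemma \ref{lem:chart}.

\paragraph{Distant manifolds.}
Suppose $\delta>c_\star$, and take $R=w^{m/2+d}$. Then $\mu'(R_{x',h})\geq ch^d$ and $\mu(R_{x',h})\leq(h/c_\star)^{2d}$. For $h$ a small constant power of $2$, the difference is at least $c$. Lemma \ref{lem:disc} forces $\epsilon\geq c$, and both bounds hold.

\paragraph{A separated patch.}
From now on $\delta\leq c_\star$. Let $x\in\M$ be nearest to $x'$, and let $\pi$ be the orthogonal projection on $T=T_x\M\simeq\R^d$. The unit vector $e=(x'-x)/\delta$ is orthogonal to $T$.

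With $\psi'$ from Lemma \ref{lem:chart}, the function $\omega=\langle e,\psi'-\psi_x\rangle$ is in $\mathcal H^k_C$ and satisfies $|\omega|\leq2\delta$ and $\omega(0)=\delta$. The Landau--Kolmogorov inequality gives $|\nabla\omega|\leq C\delta^{1-1/k}$ on $B^d(0,r_\star)$. Put $\gamma_0(u)=x+u+\psi'(u)$ and $\bar h=c\delta^{1/k}$. Then
\begin{equation}\label{eq:patch}
\omega(u)\geq\delta/2\quad\text{and}\quad\dist(\gamma_0(u),\M)\geq\delta/4\qquad\text{for }|u|\leq\bar h.
\end{equation}

\paragraph{The case $m<d$.}
Let $Q$ be the Taylor polynomial of degree $\lceil k\rceil-1$ of $\langle e,\psi_x\rangle$ at $0$, and let $P(y)=\langle e,y-x\rangle-Q(\pi(y-x))$. We have
\[
|P(y)|\leq C|y-x|^k\ \text{ on }\M,\qquad P(y)\geq\tfrac\delta2\,\mathbf 1_{\{|y-x|\leq\bar h\}}-C|y-x|^k\ \text{ on }\M'.
\]
In $B(x,r_\star)$ this follows from Taylor's formula, \eqref{eq:patch} and $|\omega|\leq C\bar h^k$. Outside this ball it follows from the boundedness of $P$ on $B(0,1)$.

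For $2\delta\leq h\leq\bar h$, let $f=h^{-1}P\,w_{x,h}^{m/2+\lceil k\rceil+d}$. By \eqref{eq:mass},
\[
(\mu'-\mu)(f)\geq h^{-1}\big(c\delta h^d-Ch^{k+d}\big).
\]
Choose $h$ to be a power of $2$ comparable to a small multiple of $\delta^{1/k}$. This is possible for small $c_\star$, and it makes the right-hand side at least $c\delta h^{d-1}$.

Since $Q(0)=0$, the function $f$ is a combination of boundedly many $R_{x,h}$ of order at most $L$, with bounded coefficients. As $m<d$, \eqref{eq:mass} gives $(U_\mu+U_{\mu'})(x,h)\leq Ch^m$. Lemma \ref{lem:disc} then yields $\delta^2h^{2d-2-m}\leq C\epsilon^2$, that is, $\delta^{\alpha_k/k}\leq C\epsilon^2$.

\paragraph{The case $m\geq d$: mean of a tube test.}
Let $\eta$ be a small constant. Choose powers of $2$ with $t\in[\eta\delta/2,\eta\delta]$ and $h\leq\bar h$ comparable to a small multiple of $t^{1/k}$. For small $c_\star$ we have $2t\leq h$. Rounding the Taylor polynomial of $\gamma_0$ gives a polynomial $\gamma$ with $|\gamma-\gamma_0|\leq t$ on $B^d(0,h)$, whose test \eqref{eq:tube} belongs to $\mathcal G_0$.

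Replacing $\gamma$ by $\gamma_0$ changes the integrand of $\bar g$ by a bounded factor. By \eqref{eq:mass} and \eqref{eq:patch},
\[
\mu'(\bar g)\geq ch^dt^d,\qquad\mu(\bar g)\leq Ch^dt^{m+2}\delta^{d-m-2}\leq C\eta^2h^dt^d,
\]
with constants independent of $\eta$. For small $\eta$ we get
\begin{equation}\label{eq:signal}
(\mu'-\mu)(\bar g)\geq ch^dt^d.
\end{equation}

\paragraph{The case $m\geq d$: variance.}
For $a,a'\in\R^p$, let $\Delta^2=1+|a|^2+|a'|^2+|a\wedge a'|^2$. This is the determinant of the identity plus the Gram matrix of $(a,a')$. Since $|g_\circ(y)|\leq Ce^{-|y|^2/4}$, a Gaussian integral gives
\[
\E|g_\circ(Aa)g_\circ(Aa')|\leq C\Delta^{-m}.
\]
Also $\Delta^2=(1+s_1^2)(1+s_2^2)$, where $s_1,s_2$ are the singular values of the matrix $(a,a')$. So $\Delta$ changes by a bounded factor when $a$ and $a'$ move by at most $1$. It follows that
\begin{equation}\label{eq:second}
\E\,g(A,Ay)^2\leq C\iint_{B^d(0,h)^2}\Delta^{-m}\,du\,du',\qquad a=\frac{y-\gamma_0(u)}t,\quad a'=\frac{y-\gamma_0(u')}t.
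\end{equation}

Fix $u\neq u'$. The number $s=|a-a'|$ does not depend on $y$, and $s\geq|u-u'|/t$. Suppose $\Delta\leq\lambda$. Then $\lambda\geq c(1+s)$, the point $y$ lies in $B(\gamma_0(u),\lambda t)$, and $y$ is within $\lambda t/s$ of the line through $\gamma_0(u)$ and $\gamma_0(u')$. The set of such $y$ is covered by $C(1+s)$ balls of radius $C\lambda t/(1+s)$. By \eqref{eq:mass}, its mass under $\mu+\mu'$ is at most $C(\lambda t)^d(1+s)^{1-d}$. Summing over dyadic $\lambda$ between $c(1+s)$ and $C/t^2$ gives
\[
\int\Delta^{-m}\,d(\mu+\mu')(y)\leq Ct^d(1+s)^{1-m}\log n.
\]
The integral of $(1+|u-u'|/t)^{1-m}$ over $B^d(0,h)^2$ is at most $Ch^dt^d\log n$ if $m>d$, and at most $Ch^dt^d(h/t)$ if $m=d$. Hence
\[
V_\mu(g)+V_{\mu'}(g)\leq Ch^dt^{2d}\,(h/t)^{\mathbf 1_{\{m=d\}}}\log^2n.
\]
With \eqref{eq:agree} and \eqref{eq:signal}, this gives $h^d(t/h)^{\mathbf 1_{\{m=d\}}}\leq C\epsilon^2\log^2n$. The left-hand side is comparable to $\delta^{\alpha_k/k}$. This completes the proof of (a).

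\paragraph{Proof of (b).}
We use the same tube test. If $h<2\varrho$, then $\delta\leq C\varrho^k$, so assume $h\geq2\varrho$. Let $D(y)$ be the distance from $y$ to $\gamma_0(B^d(0,h))$. Since $|y-\gamma_0(u)|\geq\max(D(y),|\pi(y-x)-u|)$, we have for $\kappa>d$
\[
\int_{B^d(0,h)}\big(1+|y-\gamma_0(u)|/t\big)^{-\kappa}du\leq C_\kappa\,t^d\,(1+D(y)/t)^{d-\kappa}.
\]
Apply this with $\kappa=m+2$. Apply it also with $\kappa=m/2$ in \eqref{eq:second}, using $\Delta^2\geq c(1+|a|)(1+|a'|)$. As $m=3d+1$, we obtain
\[
\bar g(y)\leq Ct^d(1+D(y)/t)^{-d-2},\qquad\E\,g(A,Ay)^2\leq Ct^{2d}(1+D(y)/t)^{-d-1}.
\]
The mass bounds at radii at least $h$ give $\int(1+D/t)^{-d-1}d(\mu+\mu')\leq Ch^d$. Thus $V_\mu(g)+V_{\mu'}(g)\leq Ch^dt^{2d}$. Since $D\geq\delta/4$ on $\M$, we also get $\mu(\bar g)\leq C\eta h^dt^d$.

Finally $\bar g\geq ct^d$ on $\M'\cap B(x',h/2)$, so $\mu'(\bar g)\geq ch^dt^d$. Hence \eqref{eq:signal} holds again for small $\eta$, and \eqref{eq:agree} gives $h^d\leq C\epsilon^2$. \qed

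\section{Proofs of the statistical results}

\subsection{Proof of Theorem \ref{th:upper}}\label{sec:pfupper}

The losses of our estimators are bounded by $2$, and all the rates are at least $n^{-k}$. Events of probability $Cn^{-k}$ can therefore be ignored, and we may assume that $n$ exceeds a large constant.

\paragraph{Few measurements.}
Let $m\leq3d+1$. By Lemma \ref{lem:mom} and \eqref{eq:card}, the basic estimator satisfies \eqref{eq:agree} for $\mathcal G_0$ with $\epsilon^2=Cp\log(n)/n$.

For \eqref{eq:r1} we may assume $\epsilon\leq1$. Apply Lemma \ref{lem:disc} and Proposition \ref{prop:W}(a), with $S=\supp\mu\cup\supp\hat\mu$, with $\mathcal V$ the unit sphere, and with $h_J$ comparable to $\epsilon^{2/\alpha_1}$. As $\alpha_1\geq2$, this gives $W_1(\hat\mu,\mu)\leq C\epsilon^{2/\alpha_1}\log^2n$.

For \eqref{eq:r2}, Proposition \ref{prop:H}(a) gives
\[
\Ha(\hat\M,\supp\mu)\leq\delta_n:=C\big(p\log^3(n)/n\big)^{k/\alpha_k}.
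\]

For \eqref{eq:r3}, condition on the first half of the sample and suppose that this bound holds. By Lemma \ref{lem:mom}, the true law is a candidate for the refined estimator, and \eqref{eq:H} holds with $\epsilon^2=C\log(n)/n$. Proposition \ref{prop:W}(b) bounds the error by
\begin{equation}\label{eq:final}
C\log(n)^C\big(\delta_n+n^{-k/(2k-2+\alpha_1)}+n^{-1/2}\big).
\end{equation}
If $m\geq d$, then $\alpha_1=d$. If $m<d$, then $2k-2+\alpha_1=\alpha_k$ and the second term is at most $\delta_n$. In both cases we obtain \eqref{eq:r3}.

\paragraph{Many measurements.}
If $3d+1<m\leq C_1\log n$, keep only $3d+1$ rows of each matrix. This costs a logarithmic factor.

Otherwise, cut each $A_i$ into $G=\lfloor m/(3d+1)\rfloor$ groups of $3d+1$ rows. Draw $n'=\lfloor nG/6\rfloor$ independent uniform indices in $\{1,\dots,n\}$. Each time $i$ is drawn, output an unused group of rows of $A_i$ with the corresponding measurements of $X_i$. The probability that some index is drawn more than $G$ times is at most $n(e/6)^G\leq n^{-k}$, for large $C_1$.

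With an unlimited supply of groups, the output would be, conditionally on the $X_i$, an iid sample of size $n'$ with $3d+1$ measurements from the law $\mu_n=\frac1n\sum_i\delta_{X_i}$. The actual output agrees with this ideal one outside the event just bounded. Note that $n'\geq\max(n,cmn)$.

If $\mu\in\Ph$, then $\mu_n\in\Ph$, and the first part of the proof estimates $\mu_n$ at the rate $(p/n')^{1/d}$ up to logarithms. With nets $Z_j$ of $\supp\mu$, the chaining bound of \citet{dudley} states that
\[
\E W_1(\mu_n,\mu)\leq C\inf_J\Big(h_J+\sum_{j\leq J}h_j\sqrt{|Z_j|/n}\Big).
\]
For $d\geq2$ this is at most $Cn^{-1/d}\log n$. Since $m\leq p$, \eqref{eq:r1} follows.

Now let $\mu\in\Pm$. Apply Chernoff's bound to balls of dyadic radii centered on a net of $\supp\mu$. With probability at least $1-n^{-k}$, the measure $\mu_n$ satisfies \eqref{eq:mass} on this manifold, with modified constants, for all $r\geq\varrho:=C(\log(n)/n)^{1/d}$. Select any $\hat\M$ that satisfies the manifold condition and carries a measure which obeys these mass bounds and is $\mathcal G_0$-compatible with the sample of size $n'$. Lemma \ref{lem:mom} and Proposition \ref{prop:H}(b), with $n'$ in place of $n$, give
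\[
\Ha(\hat\M,\supp\mu)\leq\delta_n:=C\big(p\log^3(n')/n'\big)^{k/d}+C\big(\log(n)/n\big)^{k/d}.
\]
This proves \eqref{eq:r2}. For \eqref{eq:r3}, use this $\hat\M$ in the refined estimator and keep $3d+1$ rows in the second half of the sample. The bound \eqref{eq:final} is unchanged. \qed

\subsection{Proof of Theorem \ref{th:lower}}\label{sec:pflower}

In this proof we also allow $k=1$, which will give \eqref{eq:r1}.

\subsubsection{Perturbations of a flat disc}

Fix a smooth closed convex hypersurface $\M_0\subset\R^{d+1}\cap B(0,1/2)$ containing the flat disc $B^d(0,1/4)\times\{0\}$. Let $\mu_0$ be its uniform law. Write $\R^p=\R^d\times\R^{p'}$, where $p'=p-d\geq p/(d+1)$. For small constants $c_0,c_1$, set
\[
h=\Big(\frac{c_0\,p}{mn\log^dn}\Big)^{1/\alpha_k},\qquad\delta=c_1h^k.
\]
Choose $N\geq ch^{-d}$ disjoint balls $Q_i=B^d(x_i,h)$ in $B^d(0,1/32)$. Let $b$ be a smooth function with values in $[0,1]$, supported in the open unit ball of $\R^d$ and equal to $1$ on $B^d(0,1/2)$.

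Let $v=(v_1,\dots,v_N)$, with each $v_i$ in the unit ball of $\R^{p'}$. Define $\Phi_v$ on $\M_0$ by
\[
\Phi_v(u)=u+\delta\,b\big((u-x_i)/h\big)\,v_i\qquad\text{for } u\in Q_i,
\]
and by the identity elsewhere. Put $\M_v=\Phi_v(\M_0)$, and let $\mu_v$ be the image of $\mu_0$.

The perturbation has $\mathcal H^k$ norm at most $Cc_1$, whatever $p$ is. So for small $c_1$ and $K\geq K_0$, we have $\mu_v\in\Ps$ when $k\geq2$. When $k=1$, the map $\Phi_v$ is $2$-bi-Lipschitz and $\mu_v\in\Ph$.

For $u\in B^d(x_i,h/4)$ we have $\dist(\Phi_v(u),\M_{v'})\geq\delta|v_i-v_i'|$. Using $\dist(\cdot,\M_{v'})$ as a test function, we deduce
\begin{equation}\label{eq:sep}
\Ha(\M_v,\M_{v'})\geq\delta\max_i|v_i-v'_i|,\qquad W_1(\mu_v,\mu_{v'})\geq c\delta h^d\sum_i|v_i-v_i'|.
\end{equation}

\begin{lemma}\label{lem:cell}
Let the $v_i$ be independent and uniform in the unit ball of $\R^{p'}$, and let the data be drawn from $\mu_v$. If $c_0$ is small enough, every estimator satisfies $\E|\hat v_i-v_i|\geq c$ for each $i$.
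\end{lemma}

Given an estimator of the law or of the manifold, let $\hat v$ index a closest member of the family. By \eqref{eq:sep} and Lemma \ref{lem:cell}, its Bayes risk is at least $c\delta$. This gives the lower bounds in \eqref{eq:r1} and \eqref{eq:r2}, and the first term of \eqref{eq:r3}.

The other two terms hold even if the $X_i$ are observed and $\M_0$ is known, by a standard argument \citep[Chapter 2]{tsybakov}. Take a new bandwidth with $nh^{2k-2+d}=c$ and a nonzero smooth bump $\tilde b$ of integral zero. Multiply the density of $\mu_0$ by $1\pm ch^{k-1}\tilde b((u-x_i)/h)$ on each $Q_i$. Changing one sign costs a divergence $Cnh^{2k-2+d}$, and $W_1$ is at least $ch^{k+d}$ times the number of differing signs. Assouad's lemma gives the bound $ch^k$. A single bump of fixed width and amplitude $cn^{-1/2}$ gives the bound $cn^{-1/2}$.

\subsubsection{Proof of Lemma \ref{lem:cell}}

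Take $i=1$ and condition on $v_2,\dots,v_N$. Write a signal as $\Phi_v(X^0)$ with $X^0\sim\mu_0$. Split its matrix as $A=(B,B')$, where $B\in\R^{m\times d}$ and $B'\in\R^{m\times p'}$.

For $m\leq d$, let $s_B$ be the $m$-th singular value of $B$. It is at least $m^{-1/2}$ times the smallest distance from a row to the span of the other rows. These distances have the $\chi_{d-m+1}$ law, so
\begin{equation}\label{eq:smin}
\mathbb P(s_B\leq s)\leq Cs^{d-m+1}.
\end{equation}
For $m\leq d$, choose also $\lambda=C\sqrt{\log n}\geq1$ so that $n\,\mathbb P(|B'v_1|>\lambda)\leq1/10$. Call $B$ \emph{singular} if
\[
m>d,\qquad\text{or}\quad m=d\ \text{ and }\ s_B\leq2\|\nabla b\|_\infty\lambda\delta/h,\qquad\text{or}\quad m<d\ \text{ and }\ s_B\leq32\lambda\delta.
\]
Let $O=\{u\in\R^d:1/8\leq|u|\leq1/4\}$, a part of the disc that is never moved.

\paragraph{A more informative experiment.}
For each sample we reveal $A$, its type in the list below, and the following data.
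\begin{enumerate}
\item If $X^0\in Q_1$ and $B$ is singular, we reveal $X^0$ and $B'v_1$.
\item If $X^0\in Q_1\cup O$ and $B$ is not singular, we reveal only $A\Phi_v(X^0)$.
\item In all other cases, we reveal $X^0$.
\end{enumerate}
The original observations can be computed from these data. Let $\mathbf P$ be the joint law of $v_1$ and the data. Let $\mathbf Q$ be the law obtained when all samples of type 2 show $BX^0$ instead. Let $\mathbf P'$ be the law obtained when only those with $|B'v_1|>\lambda$ do so. The total variation distance between $\mathbf P$ and $\mathbf P'$ is at most $1/10$.

Let $\mathcal N$ be the number of rows in the samples of type 1. We will show that, for small $c_0$,
\begin{equation}\label{eq:budget}
\E\,\mathcal N\leq p'/100,\qquad\KL(\mathbf P'\|\mathbf Q)\leq p'.
\end{equation}

\paragraph{Conclusion from \eqref{eq:budget}.}
Let $\Pi$ be the orthogonal projection of $\R^{p'}$ on the span of the rows of the matrices $B'$ of type 1. The pair $(\Pi,\mathcal N)$ is independent of $v_1$, so $\E[\,|\Pi v_1|^2\mid\Pi,\mathcal N]\leq\mathcal N/p'$. By Markov's inequality, the event
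\[
\mathcal E=\{\mathcal N\leq p'/2,\ |\Pi v_1|^2\leq3/4\}
\]
has probability at least $1/3-1/50\geq3/10$.

Under $\mathbf Q$, the data depend on $v_1$ only through $\Pi v_1$. On $\mathcal E$, the posterior of $v_1$ is therefore uniform on a ball of radius at least $1/2$ and dimension at least $p'/2$. For $r<1/2$, the event $\mathcal E_r=\mathcal E\cap\{|\hat v_1-v_1|\leq r\}$ thus satisfies $\mathbf Q(\mathcal E_r)\leq(2r)^{p'/2}$. The data processing inequality gives
\[
\mathbf P'(\mathcal E_r)\leq\frac{\KL(\mathbf P'\|\mathbf Q)+\log2}{\log(1/\mathbf Q(\mathcal E_r))}\leq\frac4{\log(1/(2r))}\leq\frac1{10}
\]
for a small absolute constant $r$. Hence $\mathbf P(|\hat v_1-v_1|>r)\geq1/10$, which proves the lemma.

It remains to establish \eqref{eq:budget}. By the choice of $h$, it is enough to show that $\E\mathcal N\leq Cmnh^{\alpha_k}\log^dn$, and that the divergence is zero for $m>d$ and at most $Cnh^{\alpha_k}\log(2/h)$ for $m\leq d$.

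\paragraph{Samples of type 1.}
We have $\E\mathcal N\leq Cmnh^d\,\mathbb P(B\text{ is singular})$, which settles the case $m>d$. By \eqref{eq:smin}, $\E\mathcal N$ is at most $C\lambda nh^{d+k-1}$ if $m=d$. If $m<d$, it is at most $Cnh^d(\lambda\delta)^{d-m+1}\leq C\lambda^dn\delta^2h^{2d-m-1}$. Both bounds have the required form.

\paragraph{Samples of type 2.}
There are none if $m>d$. For $m\leq d$, put $b_h(u)=b((u-x_1)/h)$. Let $\rho_v$, $\rho_0$ and $\rho_O$ be the densities of the images of Lebesgue measure on $Q_1$ under $u\mapsto Bu+\delta b_h(u)B'v_1$, on $Q_1$ under $B$, and on $O$ under $B$. The existence of $\rho_v$ is part of the arguments below. Bounding the divergence by the $\chi^2$ divergence, we get
\begin{equation}\label{eq:chi}
\KL(\mathbf P'\|\mathbf Q)\leq Cn\,\E\Big[\mathbf 1_{\{B\text{ not singular},\ |B'v_1|\leq\lambda\}}\int\frac{(\rho_v-\rho_0)^2}{\rho_0+\rho_O}\Big].
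\end{equation}

\emph{The case $m=d$.} On the event in \eqref{eq:chi}, the map $u\mapsto\delta b_h(u)B^{-1}B'v_1$ has Lipschitz constant at most $\|\nabla b\|_\infty\delta|B'v_1|/(hs_B)\leq1/2$. Adding the identity gives a diffeomorphism of $Q_1$, whose Jacobian differs from $1$ by at most this constant. So the integral in \eqref{eq:chi} is at most $Ch^d\delta^2|B'v_1|^2/(hs_B)^2$. By \eqref{eq:smin}, $\E[s_B^{-2}\mathbf 1_{\{s_B>s\}}]\leq C/s$. Since $B$ and $B'$ are independent, the divergence is at most $Cnh^{d-1}\delta\leq Cnh^{\alpha_k}$.

\emph{The case $m<d$.} On the event in \eqref{eq:chi}, $\delta B'v_1$ is the image under $B$ of a vector of norm at most $1/32$. So $\rho_v$ and $\rho_0$ are supported in the image of $B^d(0,1/16)$ under $B$. A fiber of $B$ that meets this ball intersects $O$ in a set of $(d-m)$-dimensional measure at least $c$. By the coarea formula, $\rho_O\geq c\det(BB^\top)^{-1/2}$ on these supports. It therefore suffices to prove that, for fixed $v_1$,
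\begin{equation}\label{eq:I}
\mathcal I:=\E\big[\det(BB^\top)^{1/2}\,\|\rho_v-\rho_0\|_{L^2}^2\big]\leq C\delta^2h^{2d-m-2}\log(2/h).
\end{equation}

Write $B'v_1=|v_1|Z$, where $Z$ is standard Gaussian in $\R^m$. For $\zeta\in\R$, let $F_\zeta(u)=e^{-i\zeta\delta|v_1|b_h(u)}-1$, and let $H(\cdot,\zeta)$ be its Fourier transform on $\R^d$. The Fourier transform of the difference of the two image measures is $\xi\mapsto H(B^\top\xi,\langle Z,\xi\rangle)$. The computation below shows that it is almost surely square integrable, so $\rho_v$ exists.

Apply Plancherel's theorem, and use rotation invariance in $\R^m$ to take $\xi=re_1$. Bound $\det(BB^\top)^{1/2}$ by the product of the norms of the rows $B_1,\dots,B_m$. This gives
\[
\mathcal I\leq C\int_0^\infty r^{m-1}\,\E\big[|B_1|\,|H(rB_1,rZ_1)|^2\big]dr
=C'\int_{\R^{d+1}}\frac{|\eta|\,|H(\eta,\zeta)|^2}{|(\eta,\zeta)|^{d+2-m}}\,d\eta\,d\zeta.
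\]
On the ball $|(\eta,\zeta)|\leq1/h$ we use $|H|\leq C|\zeta|\delta h^d$. This region contributes at most $C\delta^2h^{2d-m-2}$.

Outside the ball, the denominator is at least $\max(|\zeta|,1/h)^{d+2-m}$. Moreover,
\[
\int|\eta|\,|H(\eta,\zeta)|^2d\eta\leq C\|F_\zeta\|_{L^2}\|\nabla F_\zeta\|_{L^2}\leq Ch^{d-1}\,\delta|\zeta|\min(1,\delta|\zeta|).
\]
This region therefore contributes at most
\[
Ch^{d-1}\Big(\delta^2h^{d+2-m}\int_0^{1/h}\zeta^2\,d\zeta+\delta^2\int_{1/h}^{1/\delta}\zeta^{m-d}\,d\zeta+\delta\int_{1/\delta}^\infty\zeta^{m-d-1}\,d\zeta\Big).
\]
Since $m\leq d-1$ and $\delta\leq h$, this is at most $C\delta^2h^{2d-m-2}\log(2/h)$. This proves \eqref{eq:I}, and with it Lemma \ref{lem:cell} and Theorem \ref{th:lower}. \qed

\end{document}
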